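\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title[Simple lattices in wreath products]{Simple lattices in wreath products over trees and right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular tree or an irreducible thick right-angled building. We determine for which $n$ the locally compact wreath product acting on the $n$-colour lamplighter graph over $X$ has a simple cocompact lattice, and we show that it then has continuum many. This gives finitely generated simple groups quasi-isometric to lamplighter groups over one-ended groups. Over Bourdon's hyperbolic lattices, we determine exactly which finite lamp groups give a wreath product quasi-isometric to a simple group.
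\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected locally finite graph, identified with its vertex set, and let $n\geq 2$. A \textbf{configuration} is a finitely supported map $X\to\Z/n$. The vertices of the \textbf{lamplighter graph} $\mathcal C_n(X)$ are the pairs $(c,x)$ formed by a configuration and a point of $X$. An edge either moves $x$ to a neighbour or changes the value of $c$ at $x$. If $X$ is a Cayley graph of a group $W$, then $\mathcal C_n(X)$ is a Cayley graph of $A\wr W$ for every group $A$ of order $n$.

We consider two kinds of graphs $X$. The first is the regular tree $T_d$ with $d\geq3$, for which we put $q(X)=d$. For the second, take a finite simplicial graph $\Delta$ with vertex set $I$, and finite groups $F_k$ of orders $q_k\geq3$ for $k\in I$. Their graph product $W$ is the quotient of their free product in which $F_k$ and $F_{k'}$ commute whenever $k,k'$ are adjacent. The Cayley graph $\B$ of $W$ with respect to $\bigcup F_k$ is the chamber graph of a \textbf{thick right-angled building}. We always assume that $\B$ is \textbf{irreducible}, meaning that $|I|\geq2$ and that the complement of $\Delta$ is connected. We put $q(\B)=\max q_k$, and we write $\Aut(\B)$ for the group of type-preserving automorphisms.

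\begin{defi}
For $X=T_d$ or $X=\B$, let $G_n(X)=\mathfrak S_n\wr_X^{\mathfrak S_{n-1}}\Aut(X)$ be the semi-restricted wreath product of Cornulier \cite{Cor}. Its elements are the pairs $((\sigma_x)_{x\in X},g)$, where $g\in\Aut(X)$ and the $\sigma_x$ are permutations of $\Z/n$, all but finitely many of which fix $0$.
\end{defi}

This locally compact group acts properly and cocompactly on $\mathcal C_n(X)$. Following Le Boudec \cite{LB20}, we call a lattice in $G_n(X)$ \textbf{irreducible} if its image in $\Aut(X)$ is not discrete.

Le Boudec proved that the groups $G(F,F')$ with almost prescribed local action on $T_d$ are irreducible cocompact lattices in $G_n(T_d)$. Here $F<F'\leq\Sym(d)$ have the same orbits, $F$ is semi-regular, and $n=[F':F]$. Some of these groups are virtually simple, so there are simple groups quasi-isometric to lamplighter groups over free groups. For a given $d$ this construction produces finitely many groups, and $n$ divides $(d-1)!$. Our main result finds the exact range of $n$, produces the largest possible number of simple lattices, and extends from trees to buildings.

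\begin{thm}\label{thm-main}
Let $X$ be a tree $T_d$ with $d\geq 3$ or an irreducible thick right-angled building, and let $n\geq2$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item every prime divisor of $n$ is smaller than $q(X)$;
\item some cocompact lattice of $G_n(X)$ projects injectively to $\Aut(X)$;
\item $G_n(X)$ contains a simple cocompact lattice;
\item $G_n(X)$ contains $2^{\aleph_0}$ pairwise non-isomorphic simple irreducible cocompact lattices.
\end{enumerate}
The lattices in (d) can be chosen inside the restricted wreath product $A\wr_X\Aut(X)$, where $A$ is an abelian group of order $n$.
\end{thm}

As in \cite{LB20}, the lattices are graphs of cocycles defined on subgroups of $\Aut(X)$. The cocycle used there is the local action. On a building, where the analogues of $G(F,F')$ were introduced by Bossaert and De Medts \cite{BDM}, local actions are indexed by walls rather than chambers, and the walls of a one-ended building are unbounded. We get around this by embedding the module of configurations equivariantly in a module of functions on sides of walls, and keeping the automorphisms whose cocycle lies in the image. There are continuum many such embeddings. To reach every prime below $q(X)$, we start from a lattice of the building with carefully chosen torsion.

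\subsection*{Applications}

In his survey \cite{Gen}, Genevois records the expectation that Le Boudec's phenomenon also occurs over some one-ended groups. Theorem \ref{thm-main} confirms this. For instance, if $\Delta$ is a cycle of length at least $5$, then $W$ is one of Bourdon's one-ended hyperbolic groups \cite{Bou}. For these groups the condition on primes is necessary even up to quasi-isometry.

\begin{thm}\label{thm-bourdon}
Let $W$ be a graph product of finite groups of orders $q_k\geq3$ over a cycle of length at least $5$, and let $A$ be a non-trivial finite group. Then $A\wr W$ is quasi-isometric to a finitely generated simple group if and only if every prime divisor of $|A|$ is smaller than $\max q_k$. In that case it is quasi-isometric to $2^{\aleph_0}$ pairwise non-isomorphic ones.
\end{thm}

Thus $C_2\wr W$ is always quasi-isometric to a simple group. Other base groups allow all finite lamp groups.

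\begin{cor}\label{cor-free}
Let $W'$ be a non-abelian free group of finite rank, or a graph product of such groups over a finite graph with connected complement. For every non-trivial finite group $A$, the group $A\wr W'$ is quasi-isometric to $2^{\aleph_0}$ pairwise non-isomorphic finitely generated simple groups.
\end{cor}

Over a path with four vertices, for example, $W'$ is a one-ended right-angled Artin group. Genevois also asks in \cite{Gen} whether the base group can be $\Z^m$ with $m\geq2$. It cannot.

\begin{prop}\label{prop-nilp}
If $A$ is a non-trivial finite group and $N$ is a finitely generated one-ended virtually nilpotent group, then no finitely generated simple group is quasi-isometric to $A\wr N$.
\end{prop}

Section \ref{sec-proof} proves Theorem \ref{thm-main}. The three applications are proved in Section \ref{sec-comments}.

\section{The proof}\label{sec-proof}

We treat both kinds of graphs together. When $X=T_d$, we let $\B$ be the building of $W=C_d\ast C_d$. We write $q=q(X)=q(\B)$.

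\subsection{Right-angled buildings}

We use the normal form in graph products \cite{Gre}. A \emph{syllable of type $k$} is a non-trivial element of $F_k$. A word in syllables is \emph{reduced} if two syllables of the same type cannot be brought together by swapping consecutive syllables of adjacent types. Reduced words are geodesic, and two reduced words for the same element differ by such swaps. We write $|x|$ for the length of $x\in W$.

We call $k$ an \emph{initial} (resp.\ \emph{terminal}) type of $x$ if some reduced word for $x$ begins (resp.\ ends) with a syllable of type $k$. This syllable is then determined by $x$. We have $|xy|=|x|+|y|$ exactly when no terminal type of $x$ is an initial type of $y$, and we then say that $xy$ is reduced. A \emph{walk} is a sequence of types in which consecutive terms are distinct and non-adjacent.

The elements of $\B$ are called chambers. For $I'\subset I$, let $W_{I'}$ be the subgroup generated by the $F_k$ with $k\in I'$. Its left cosets are the \emph{$I'$-residues}, and the left cosets of $F_k$ are the \emph{$k$-panels}. The group $\Aut(\B)$ consists of the permutations that preserve the set of $k$-panels for each $k$. If $g\in\Aut(\B)$ and $w$ is a reduced word, then $g(xw)=g(x)w'$ for a word $w'$ with the same sequence of types as $w$.

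Fix a type $i$ with $q_i=q$, let $J$ be its set of neighbours, and fix $j\notin J\cup\{i\}$. Let $T$ be the Bass--Serre tree of
\[ W=W_{I\setminus\{i\}}\ast_{W_J}W_{J\cup\{i\}}. \]
This is the tree-wall tree of \cite{DSS}. An edge $e$ of $T$ is a $J$-residue. Its endpoints are the $(I\setminus\{i\})$-residue $e^-$ and the $(J\cup\{i\})$-residue $e^+$ containing it. All degrees in $T$ are at least $3$, possibly infinite, and $\Aut(\B)$ acts on $T$ without inversion.

Removing an edge cuts $T$ into two \emph{half-trees}. By the normal form in the amalgam, if $e=yW_J$, then the edges of the half-tree containing $e^+$ are the $yuW_J$ such that $i$ is an initial type of $u$.

We now define an $\Aut(\B)$-equivariant map $v\colon X\to T$ and an $\Aut(\B)$-invariant set $\mathcal P$ of pairs $(x,\hh)$, where $x\in X$ and $\hh$ is a half-tree.
\begin{itemize}
\item If $X=T_d$, then $T=X$. We put $v(x)=x$, and $(x,\hh)\in\mathcal P$ when $\hh$ is a component of $T\setminus\{x\}$.
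\item If $X=\B$, we put $v(x)=xW_{I\setminus\{i\}}$. For each $k$, fix a walk $\omega_k$ that starts at $k$, visits all types, and ends at $j$. We put $(x,\hh)\in\mathcal P$ when $\hh$ is the half-tree containing $e^+$ cut off by an edge $e=xwW_J$, where the sequence of types of $w$ is some $\omega_k$.
\end{itemize}
In both cases each $x$ occurs in a finite, non-zero number of pairs.

\begin{lem}\label{lem-private}
Let $\Omega\subset X$ be finite and non-empty. There is $(x,\hh)\in\mathcal P$ with $x\in\Omega$ such that every $g\in\Aut(\B)$ that fixes an edge of $\hh$ and sends $x$ into $\Omega$ fixes $x$. In particular $\Aut(\B)$ acts faithfully on $T$.
\end{lem}

\begin{proof}
If $X=T_d$, choose $(x,\hh)\in\mathcal P$ with $x\in\Omega$ and $\hh\cap\Omega=\emptyset$. Then $x$ is the unique point of $\Omega$ closest to any given edge of $\hh$, and the claim follows.

If $X=\B$, choose $x\in\Omega$ of maximal length. Its terminal types are pairwise adjacent, so some type $k$ is not terminal. Let $\hh$ be given by a word $w$ of type $\omega_k$. An edge of $\hh$ has the form $xwuW_J$, where $u$ has initial type $i$ and no terminal type in $J$.

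The initial types of $u$ lie in $J\cup\{i\}$, so $y=wu$ is reduced. No syllable can be moved across $w$, because $w$ contains all types. Hence $k$ is the only initial type of $y$, the product $xy$ is reduced, and its terminal types are those of $u$. Thus $xyz$ is reduced for all $z\in W_J$.

Suppose that $g$ fixes the edge $xyW_J$ and that $x'=gx\in\Omega$. Then $g(xy)=x'y'=xyz$, where $z\in W_J$ and $y'$ has the same sequence of types as $y$. We get
\[ |x|+|y|+|z|\leq|x'|+|y'|\leq |x|+|y|. \]
So $z=1$ and $x'y'$ is reduced. Cancelling terminal syllables one at a time gives $x'=x$.

Finally, suppose that $g$ acts trivially on $T$. Applying the first statement to $\Omega=\{x,gx\}$ and to $g^{\pm1}$ shows that $gx=x$ for all $x$.
\end{proof}

The next lemma is a version of the lifting property of coverings.

\begin{lem}\label{lem-lift}
Let $W$ act on the right on a set $Q$. Assume that each $F_k$ acts freely, and that $F_k\times F_{k'}$ acts freely whenever $k,k'$ are adjacent. Let $\pi\colon\B\to Q$ be an orbit map, and let $\gamma$ be a permutation of $Q$ that permutes the $F_k$-orbits for each $k$. If $\gamma\pi(x)=\pi(x')$, there is a unique $g\in\Aut(\B)$ with $gx=x'$ and $\pi g=\gamma\pi$.
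\end{lem}

\begin{proof}
The formula $\eta*w=\gamma(\gamma^{-1}(\eta)w)$ defines a second right action on $Q$, with the same $F_k$-orbits. The map $\pi$ sends each $k$-panel bijectively to an $F_k$-orbit. So for $y\in\B$ and $s\in F_k$ we can define $y*s$ as the chamber of $yF_k$ lying over $\pi(y)*s$.

For adjacent $k,k'$ these actions commute, since $\pi$ is injective on $\{k,k'\}$-residues. We obtain a right action of $W$ on $\B$ in which $F_k$ is simply transitive on each $k$-panel. This action is transitive. It is free because, for a reduced word $w$, we have $y*w=yw'$ with $w'$ of the same sequence of types. The map $g(xw)=x'*w$ has the required properties. It is unique because $\pi$ is injective on panels.
\end{proof}

\subsection{The obstruction}

Fix $o\in X$, and let $B_r$ be the ball of radius $r$ around $o$. For two configurations, write $c\sim_r c'$ if they agree outside $B_r$. The constant $D$ in the next lemma will be needed in Section \ref{sec-comments}.

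\begin{lem}\label{lem-primes}
Let a group $\Lambda$ act on the set of configurations with finite stabilizers and finitely many orbits. Assume that there is $D\geq0$ such that $c\sim_rc'$ implies $gc\sim_{r+D}gc'$ for all $g\in\Lambda$ and all $r$. Then $\Lambda$ is locally finite, and it has an element of order $\ell$ for every prime $\ell$ dividing $n$.
\end{lem}

\begin{proof}
Let $F\subset\Lambda$ be finite and symmetric, and choose $r$ with $s0\sim_r0$ for all $s\in F$. Then $gs0\sim_{r+D}g0$ for all $g\in\Lambda$ and $s\in F$. So the orbit of $0$ under $\langle F\rangle$ lies in one class of $\sim_{r+D}$, and $\langle F\rangle$ is finite.

Let $c_1,\dots,c_m$ represent the orbits. Given $r$, there are finitely many $g$ such that $gc_t\sim_{r+D}c_s$ for some $s,t$. They generate a finite group $\Lambda_r$, which contains the stabilizers $\Lambda_{c_s}$.

The set $\bigcup_s\Lambda_rc_s$ is a union of classes of $\sim_r$. Indeed, let $c\sim_rgc_s$ with $g\in\Lambda_r$, and write $g^{-1}c=g'c_t$. Then $g'c_t\sim_{r+D}c_s$, so $g'\in\Lambda_r$ and $c\in\Lambda_rc_t$. It follows that $n^{|B_r|}$ divides
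\[ |\Lambda_r|\sum_s|\Lambda_{c_s}|^{-1}. \]
The sum does not depend on $r$, so $\ell$ divides $|\Lambda_r|$ when $r$ is large.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) in Theorem \ref{thm-main}]
The first implication is trivial. The second holds because a cocompact lattice acts non-trivially on $X$.

Let $\Gamma$ be as in (b). Let $\Lambda\leq\Gamma$ be the stabilizer of $o$ if $X=\B$, and the stabilizer of $o$ and of one neighbour of $o$ if $X=T_d$. Lemma \ref{lem-primes} applies with $D=0$. So each prime $\ell$ dividing $n$ is the order of an element of $\Aut(\B)$ that fixes a chamber. Suppose that $\ell\geq q$. Whenever this element fixes a chamber, it must then fix the at most $q-1$ other chambers of each panel containing it. Hence it is trivial, a contradiction.
\end{proof}

\subsection{Bending}

The following construction is modelled on the classical bending of an amalgam by the centralizer of an edge group. The resulting groups are close to the piecewise prescribed groups of tree automorphisms of \cite{LB17}.

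\begin{defi}
Let $H\leq\Aut(\B)$ and let $Z$ be a finite abelian group, written additively. A \textbf{bending datum} consists of an $H$-invariant set $E$ of edges of $T$, called \emph{special}, and of homomorphisms $\iota_e\colon Z\to H$ for $e\in E$. We require that $\iota_e(Z)$ fixes every chamber of $e$, and that $\iota_{he}(z)=h\iota_e(z)h^{-1}$ for all $h\in H$.
\end{defi}

Let $L$ be the set of families $g=(g_u)$ of elements of $H$, indexed by the vertices of $T$, such that
\[ g_{e^+}\in g_{e^-}\,\iota_e(Z)\quad\text{for } e\in E,\qquad g_{e^+}=g_{e^-}\quad\text{for } e\notin E. \]
The map $u\mapsto gu:=g_uu$ is a graph morphism of $T$. It is bijective on stars, so it is an automorphism. The set $L$ is a group for the operations
\[ (gg')_u=g_{g'u}\,g'_u,\qquad (g^{-1})_{gu}=g_u^{-1}, \]
and it contains $H$ as the subgroup of constant families.

The group $L$ acts on $\B$ by $gx=g_{e^-}x=g_{e^+}x$, where $e=xW_J$. Every panel is contained in a vertex of $T$, so $L$ acts by automorphisms. It preserves each $H$-orbit of chambers, vertices and edges.

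In our examples the $\iota_e$ are injective. We can then define $b(g)\in Z^E$ by
\begin{equation}\label{eq-b}
g_{e^+}=g_{e^-}\,\iota_e\big(b(g)(ge)\big).
\end{equation}
Let $L$ act on $Z^E$ by permuting coordinates. The equivariance of the $\iota_e$ gives
\[ b(gg')=b(g)+g\cdot b(g'). \]
We have $b^{-1}(0)=H$, so $b(g)=b(g')$ if and only if $gH=g'H$. Finally, for every $\lambda\in Z^E$ and every vertex $u$, there is a unique $g\in L$ with $g_u=1$ and $b(g)=\lambda$. It is obtained by solving \eqref{eq-b} one edge at a time, moving away from $u$.

\subsection{A lattice with torsion}

\begin{prop}\label{prop-lattice}
Let $Z$ be a non-trivial cyclic group of squarefree order, all of whose prime divisors are smaller than $q$. There are a cocompact lattice $H\leq\Aut(\B)$ and a bending datum with injective maps $\iota_e$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it-index} the subgroups $\iota_e(Z)$ generate a subgroup of finite index in $H$;
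\item\label{it-faithful} $L$ acts faithfully on $\B$;
\item\label{it-rich} some vertex of $T$ has three incident edges in distinct $H$-orbits.
\end{enumerate}
\end{prop}

The lattice comes from a complex of finite groups over a finite union of chambers, as in the constructions of Thomas \cite{Tho} and Kubena--Thomas \cite{KT}. We build it directly from Lemma \ref{lem-lift}.

\begin{proof}
\emph{Step 1: a chain of finite groups.}
Let $\Sigma=\prod_k\Sym(F_k)$ and $K=\prod_kK_k$, where $K_k\leq\Sym(F_k)$ is the stabilizer of $1$. Let $S=\prod_\ell\mathrm{SL}_2(\mathbf F_\ell)$, where $\ell$ runs over the prime divisors of $|Z|$. Identify $Z$ with the product of the upper unipotent subgroups. It normally generates $S$.

Let $\eps\in S$ be the involution whose component is $-1$ for odd $\ell$, and is the non-trivial upper unipotent matrix for $\ell=2$. The group $Z'=\langle Z,\eps\rangle$ is abelian. Form the amalgam $M=S\ast_{\langle\eps\rangle}\Sigma$, in which $\eps$ is identified with an element of $K$ all of whose components are transpositions. There is a chain of subgroups of $M$
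\begin{equation}\label{eq-chain}
S>\dots>Z'>\dots>\langle\eps\rangle<\dots<K
\end{equation}
whose first index is at most $q$ and whose other indices are at most $q-1$. (If $|Z|=2$, then $Z'$ and $\langle\eps\rangle$ are the same term.)

To obtain it, first replace the factors of $S$ by their upper triangular subgroups, in decreasing order of $\ell$. The indices are the numbers $\ell+1$. The resulting group is supersolvable and its prime divisors are smaller than $q$. So we can descend to $Z'$, and then to $\langle\eps\rangle$, by steps of prime index. Next ascend by steps of index $2$ to the group generated by the components of $\eps$ in $K$. Finally, enlarge the symmetric groups one point at a time until $K$ is reached.

\medskip
\emph{Step 2: the quotient.}
In $U=M\times M$, consider the sequence of subgroups
\[ S\times K,\ \dots,\ K\times K,\ \dots,\ K\times S \]
that follows \eqref{eq-chain} in the first coordinate and then follows it backwards in the second. Let $\theta$ be a walk from $j$ to $j$ that visits all types. Form the walk
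\[ (k_1,\dots,k_N)=(i,\theta,i,\theta,\dots,\theta,i), \]
with one displayed letter $i$ for each step of the sequence. By repeating terms, turn the sequence into $U_0,\dots,U_N$, where $U_{r-1}\neq U_r$ exactly when $k_r$ is a displayed letter $i$.

Let $Y=Y_1\cup\dots\cup Y_N$ be a finite set such that $Y_r\cap Y_{r+1}=\{y_r\}$ for $1\leq r<N$, and $Y_r\cap Y_{r'}=\emptyset$ for $|r-r'|>1$. Put $U_{y_r}=U_r$, and let $U_{Y_r}$ be the larger of $U_{r-1}$ and $U_r$. The remaining points $y$ of $Y_r$ are called \emph{extra}, and for them we put $U_y=U_{Y_r}$. The bounds on the indices in \eqref{eq-chain} allow us to choose the number of extra points so that
\[ \sum_{y\in Y_r}[U_{Y_r}:U_y]=q_{k_r}. \]

For each type $k$, partition $Y$ into \emph{$k$-cells}. The \emph{inner} ones are the $Y_r$ with $k_r=k$. Each remaining point forms an \emph{outer} $k$-cell. Choose an index $r(k)$ with $k_{r(k)}=k$ in the copy of $\theta$ along which the group is $K\times K$. We say that an outer $k$-cell $C=\{y\}$ \emph{uses} the second coordinate if $y$ comes before $Y_{r(k)}$, and the first coordinate if $y$ comes after it. The factor of $U_y$ in that coordinate is $K$. Let $U_C$ be obtained from $U_y$ by enlarging $K_k$ to $\Sym(F_k)$ in that coordinate.

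\medskip
\emph{Step 3: the lattice.}
Let $Q=\bigsqcup_{y\in Y}U/U_y$. For a $k$-cell $C$, call the fibres of $\bigsqcup_{y\in C}U/U_y\to U/U_C$ the $k$-panels over $C$. They have $q_k$ elements, and $U$ permutes them. We define free right actions of the $F_k$ whose orbits are these panels.

We have $\Sigma/K=\prod F_k$. A choice of representatives for $M/\Sigma$ therefore gives a free right action of $\prod F_k$ on $M/K$. Over an outer $k$-cell, let $F_k$ act in this way on the coordinate that the cell uses. Over an inner cell $Y_r$, each coordinate in which both $U_{r-1}$ and $U_r$ equal $K$ splits off as a direct factor $M/K$, and the panels come from the remaining factor. Let $F_{k_r}$ act on that remaining factor only, simply transitively on each panel.

Let $k,k'$ be adjacent. As $(k_r)$ is a walk, at most one of the two cells of types $k,k'$ through a point is inner. If both are outer, then $F_k$ and $F_{k'}$ act through different factors of $(\prod F_k)^2$. If the $k$-cell is inner, then the $k'$-cells of its points are outer and all use the same coordinate, which is one of those split off above. In both cases the actions commute and $F_k\times F_{k'}$ acts freely. So $W$ acts on $Q$, and Lemma \ref{lem-lift} applies.

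Let $\pi\colon\B\to Q$ be the orbit map of the base point of $U/U_{y_1}$, and put
\[ H=\{(\gamma,g)\in U\times\Aut(\B):\pi g=\gamma\pi\}. \]
We say that $(\gamma,g)$ lies over $\gamma$. Lift the base points of the sets $U/U_y$ to $\B$, one panel at a time along $Y_1,\dots,Y_N$. This identifies $Y$ with a subset of $\B$ in such a way that each $k$-cell $C$ lies in a $k$-panel $\widehat C$. Let $H_y$ and $H_C$ be the stabilizers of $y$ and $\widehat C$.

By Lemma \ref{lem-lift}, the set $Y$ meets each $H$-orbit exactly once, and the projection to $U$ gives isomorphisms $H_y\to U_y$ and $H_C\to U_C$. In particular, if $y,y'$ lie in a common cell, then an element of $U_y\cap U_{y'}$ has the same lift in $H_y$ and in $H_{y'}$.

The subgroup $H'$ generated by the $H_C$ equals $H$. Indeed $\widehat C=H_C\,C$, so $H'Y$ contains every panel that it meets. Thus $H'Y=\B$, and $H'$ contains the $H_y$.

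Let $r_1$ be the first index with $U_{r_1}=Z'\times K$, and let $r_2$ be the last index with $U_{r_2}=K\times Z'$. The cells $Y_{r_1},Y_{r_2+1}$ have type $i$, and the cells $Y_{r_1+1},Y_{r_2}$ have type $j$. Put
\[ Y^\circ=(Y_{r_1+1}\cup\dots\cup Y_{r_2})\setminus\{y_{r_1},y_{r_2}\}. \]
We claim:
\begin{equation}\tag{$*$}
\text{an element of $H$ fixing pointwise all panels that meet $Y^\circ$ is trivial.}
\end{equation}
Such an element lies over some $\gamma$ in $(\langle\eps\rangle\times K)\cap(K\times\langle\eps\rangle)$. Since $q_j\geq3$, both $Y_{r_1+1}$ and $Y_{r_2}$ have extra points. Their $i$-cells are outer, and use the second and the first coordinate respectively. As $\eps$ acts non-trivially on $F_i$, both coordinates of $\gamma$ are trivial. This proves $(*)$. Hence $H$ acts faithfully on $\B$, and it is a cocompact lattice in $\Aut(\B)$.

\medskip
\emph{Step 4: the bending datum.}
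Let $e_1=y_{r_1}W_J$. The cells through $y_{r_1}$ with type in $J$ are outer and use the second coordinate. So $\pi(e_1)$ lies over $y_{r_1}$, in the subset $\{Z'\}\times M/K$.

Let $\iota_{e_1}(z)$ be the element of $H_{y_{r_1}}$ over $(z,1)$. It fixes $e_1$ pointwise, because $(z,1)$ fixes $\pi(e_1)$ pointwise and $\pi$ is injective on panels. An element of $H$ stabilizing $e_1$ lies over $Z'\times M$. Since $Z'$ is abelian, it conjugates $\iota_{e_1}(z)$ to an element of $H_{y_{r_1}}$ over $(z,1)$, that is, to $\iota_{e_1}(z)$ itself.

Define $e_2$ and $\iota_{e_2}$ symmetrically from $y_{r_2}$. The orbits $He_1$ and $He_2$ are distinct, so conjugation gives a bending datum on $E=He_1\cup He_2$.

\medskip
\emph{Step 5: the three properties.}
For \ref{it-index}, let $\overline H$ be the quotient of $H$ by the subgroup generated by the $\iota_e(Z)$, which is normal. The groups $U_0,\dots,U_{r_1}$ contain $Z\times1$, so $\iota_{e_1}(Z)$ is the lift of $Z\times1$ to $H_{Y_1}\cong S\times K$. Hence the lift of $S\times1$ dies in $\overline H$. So does the first factor of each $U_r$ in the descending part of \eqref{eq-chain}. The same holds at the other end of $Y$.

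Let $H_*\cong K\times K$ be the stabilizer of the points in the central copy of $\theta$. It follows that the images in $\overline H$ of all groups of inner cells lie in the image of $H_*$. It also follows that the lifts of $(\eps,1)$ and $(1,\eps)$ to $H_*$ die.

Now let $C=\{y\}$ be an outer $k$-cell. In the coordinate used by $C$, the factors $K$ of $H_y$ and of $H_*$ coincide, so the element $\eps$ of this factor dies. Its commutators with $\Sym(F_k)$ normally generate $\mathrm{Alt}(F_k)$, which therefore dies too. As $q_k\geq3$, the alternating group is transitive, and so $H_C$ and $H_y$ have the same image. Thus $\overline H$ is a quotient of the finite group $H_*$.

For \ref{it-faithful}, let $g\in L$ act trivially on $\B$. The only points of $Y$ in special edges are $y_{r_1}$ and $y_{r_2}$. So $g_u$ is constant on the subtree formed by the edges $yW_J$ with $y\in Y^\circ$, which contains $e_1^-$. By $(*)$ this constant is $1$. Hence $g_{e_1^+}=\iota_{e_1}(z)$, where $z=b(g)(e_1)$.

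For the same reason, $g$ agrees with $\iota_{e_1}(z)$ on the panels $\widehat Y_1,\dots,\widehat Y_{r_1}$. Thus $(z,1)$ acts trivially on $U_{r-1}/U_r$ for all $r\leq r_1$. These sets include the projective lines over all the fields $\mathbf F_\ell$, so $z=0$. By symmetry and conjugation by $H$, we get $b(g)=0$. Then $g\in H$, and so $g=1$.

For \ref{it-rich}, the $q_j\geq3$ points of $Y_{r_1+1}$ lie in one $(I\setminus\{i\})$-residue. No two of them are joined in $Y$ by cells with types in $J$, because $j\notin J$. So their $J$-residues lie in distinct $H$-orbits.
\end{proof}

\subsection{Lattices in the wreath product}

From now on we assume condition (a) of Theorem \ref{thm-main}. Let $A$ be the abelian group of order $n$ with squarefree exponent, and let $Z$ be cyclic of order that exponent. We identify configurations with elements of $A^{(X)}=\bigoplus_XA$, and we view $A\wr_X\Aut(X)$ as a subgroup of $G_n(X)$. It acts on $\mathcal C_n(X)$ by
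\[ (c,g)\cdot(c',x)=(c+gc',gx). \]
Take $H$, $E$ and $L$ from Proposition \ref{prop-lattice}. By \ref{it-faithful} and Lemma \ref{lem-private}, the group $L$ acts faithfully on $X$ and on $T$.

Choose representatives for the finitely many $H$-orbits in $\mathcal P$. Let $(x_s,\hh_s,\phi_s,E_s)$, for $s\in\Z/m$, list all quadruples in which $(x_s,\hh_s)$ is one of these representatives, $\phi_s\colon A\to Z$ is a non-zero homomorphism, and $E_s$ is an $H$-orbit of special edges.

Since $H$ acts cocompactly on $T$, every half-tree contains edges of every $H$-orbit. So there is a geodesic ray $\xi_s$ that starts at $v(x_s)$, eventually stays in $\hh_s$, and has infinitely many edges in $E_s$. Read the indices of all these objects modulo $m$. Choose positive integers $d_1,d_2,\dots$ with $d_{r+1}\geq2d_r$ such that the $d_r$-th edge $f_r$ of $\xi_r$ lies in $\hh_r$ and belongs to $E_r$.

Call a set $\Phi$ of positive integers \emph{admissible} if it meets every class modulo $m$ in an infinite set. For such a set, define a homomorphism $R\colon A^{(X)}\to Z^E$ by
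\[
R(a\delta_x)(e)=\begin{cases}\phi_r(a)&\text{if }(x,e)\in L\cdot(x_r,f_r)\text{ for some }r\in\Phi,\\ 0&\text{otherwise.}\end{cases}
\]
The index $r$ is determined by the distance from $v(x)$ to $e$, so $R$ is well defined. It is $L$-equivariant by construction.

\begin{lem}
The map $R$ is injective.
\end{lem}

\begin{proof}
Let $c\neq0$ have support $\Omega$, and take $(x,\hh)$ from Lemma \ref{lem-private}. Homomorphisms to $Z$ separate the points of $A$. After translating by $H$, we may therefore assume that $(x,\hh)=(x_s,\hh_s)$ and $\phi_s(c(x))\neq0$.

Let $r\in\Phi$ be large and congruent to $s$. If $x'\in\Omega$ contributes to $R(c)(f_r)$, then $(x',f_r)\in L\cdot(x_{r'},f_{r'})$ for some $r'$. The number $|d_r-d_{r'}|$ is at most the diameter of $v(\Omega)$, which forces $r'=r$. Lemma \ref{lem-private} then gives $x'=x$. Hence $R(c)(f_r)=\phi_s(c(x))\neq0$.
\end{proof}

We now define
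\[ \Gamma=\Gamma_\Phi=\{g\in L: b(g)\in R(A^{(X)})\},\qquad \kappa=R^{-1}\circ b\colon\Gamma\to A^{(X)}. \]
Then $\Gamma$ is a subgroup of $L$, and $\kappa$ is a cocycle with $\kappa^{-1}(0)=H$. For $x\in X$ and $a\in A$, let $t_{x,a}\in\Gamma$ be the element with $\kappa(t_{x,a})=a\delta_x$ whose value at $v(x)$ is $1$. It fixes $x$, and $ht_{x,a}h^{-1}=t_{hx,a}$ for $h\in H$.

\begin{prop}\label{prop-gamma}
The map $g\mapsto(\kappa(g),g)$ embeds $\Gamma$ in $A\wr_X\Aut(X)$ as a cocompact lattice of $G_n(X)$. The group $\Gamma$ is generated by $H$ and the $t_{x,a}$. Each stabilizer $\Gamma_x$, for $x\in X$, is infinite and locally finite. In particular all finite index subgroups of $\Gamma$ are irreducible lattices.
\end{prop}

\begin{proof}
The map is a homomorphism by the cocycle identity. For each $c$ and $x$ there is $g\in\Gamma$ with $\kappa(g)=c$ and $g_{v(x)}=1$, and this element sends $(0,x)$ to $(c,x)$. So $\Gamma_x$ is transitive on configurations, and $\Gamma$ has finitely many orbits on $\mathcal C_n(X)$. The stabilizer of $(0,x)$ is the finite group $H_x$. Thus $\Gamma$ is a cocompact lattice, and $\Gamma_x$ is locally finite by Lemma \ref{lem-primes}.

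We have $\kappa(gt_{x,a})=\kappa(g)+a\delta_{gx}$. The statement on generators follows by induction on the size of the support of $\kappa(g)$.
\end{proof}

\subsection{Simplicity and the end of the proof}

Let $P$ be the subgroup generated by all $g\in\Gamma$ such that $g_u=1$ for every vertex $u$ of some half-tree. It is normal in $\Gamma$.

\begin{lem}\label{lem-P}
The subgroup $P$ has finite index in $\Gamma$.
\end{lem}

\begin{proof}
Fix $x\in X$ and root $T$ at $v(x)$. Let $\Xi$ be the union of the rays $g\xi_s$, over all $s$ and all $g\in L$ with $gx_s=x$. This subtree contains the support of $R(a\delta_x)$. The sequence of $H$-orbits of edges along each of these rays is one of $m$ fixed sequences.

By \ref{it-rich} and cocompactness, there is $\rho$ such that every vertex has a descendant at distance less than $\rho$ with two descending edges in distinct $H$-orbits. One of the two disagrees with the first sequence. Follow it, and repeat for the other sequences. This shows that every vertex has a descendant outside $\Xi$ at distance at most $m\rho$. That vertex and its descendants form a half-tree disjoint from $\Xi$.

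The element $t=t_{x,a}$ fixes $x$, so it preserves the function $R(a\delta_x)$. By \eqref{eq-b}, the value $t_u$ changes only across edges in the support of this function. Suppose that no such edge lies within distance $m\rho$ below a vertex $u$. Then the family $t$ is constantly equal to $t_u$ on a half-tree, and so
\begin{equation}\label{eq-coset}
tP=t_uP.
\end{equation}
The support is contained in the levels $d_r$, whose gaps tend to infinity, so such vertices $u$ exist. Proposition \ref{prop-gamma} now gives $\Gamma=HP$.

Next take $x=x_r$ with $r\in\Phi$ large. Apply \eqref{eq-coset} to the two vertices of $\xi_r$ at depths $d_r-m\rho-1$ and $d_r$. The only edge of the support between them is $f_r$, so $\iota_{f_r}(\phi_r(a))\in P$. We can choose $r$ so that $\phi_r$ is onto and $f_r$ lies in any given orbit of special edges. Hence $P$ contains every $\iota_e(Z)$, and $\Gamma/P$ is finite by \ref{it-index}.
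\end{proof}

The next lemma uses the double commutator argument of Higman \cite{Hig}. For related simplicity criteria on trees, see \cite{Tit} and \cite[\S4]{LB16}.

\begin{lem}\label{lem-simple}
The group $[P,P]$ is simple and has finite index in $\Gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-P}, the group $P$ is finitely generated and acts cocompactly on $T$. Each of its defining generators fixes a point of $X$, so it has finite order by Proposition \ref{prop-gamma}. Hence $[P,P]$ has finite index. We use three facts.
\begin{enumerate}
\item Given half-trees $\cc_1,\dots,\cc_p$, every half-tree contains a half-tree $\hh$ such that each $\hh\cup\cc_s$ is contained in a half-tree.
\item If $\Lambda\leq P$ has finite index and $\cc,\hh$ are half-trees, then $\gamma\cc\subset\hh$ for some $\gamma\in\Lambda$.
\item Every non-trivial $g\in P$ satisfies $g\hh\cap\hh=\emptyset$ for some half-tree $\hh$.
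\end{enumerate}

For (1), choose two disjoint half-trees in the complement of each $\cc_s$, and take $\hh$ disjoint from the endpoints of all the edges defining them. Then $\hh$ misses one half-tree of each pair.

For (2), first let $\Lambda=P$. The graph $P\backslash T$ is a tree, because $P$ is generated by elliptic elements. Take a ray in $\hh$, starting at its root, that contains at least two translates of the edge defining $\cc$. Consecutive translates are crossed in opposite directions, as one sees in the quotient tree. So one of them defines a translate of $\cc$ contained in $\hh$. For general $\Lambda$, use (1) to shrink $\hh$ so that $\hh\cup\cc$ lies in a half-tree $\cc'$. Choose $\gamma\in P$ with $\gamma\cc'\subset\hh$, and take a positive power of $\gamma$ that lies in $\Lambda$.

For (3), if $g$ is elliptic, use an edge moved by $g$ at a fixed vertex. If $g$ is hyperbolic, use a branch leaving its axis.

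Let $\Lambda\leq P$ have finite index, and let $\Lambda(\cc)$ be its subgroup fixing all vertices outside $\cc$. Let $N$ be a non-trivial normal subgroup of $\Lambda$. By (2) and (3), there is $g\in N$ with $g\cc\cap\cc=\emptyset$. For $\gamma,\gamma'\in\Lambda(\cc)$ we then have $[\gamma,\gamma']=[[\gamma,g],\gamma']$. Thus
\begin{equation}\label{eq-dc}
[\Lambda(\cc),\Lambda(\cc)]\leq N\quad\text{for every half-tree }\cc.
\end{equation}

First take $\Lambda=P$. Choose finitely many generators $\gamma_s\in P(\cc_s)$ of $P$, and take $\hh$ as in (1). By \eqref{eq-dc}, the image of $P(\hh)$ is central in $P/N$. By (2), every $\gamma_s$ is conjugate into $P(\hh)$, so $P/N$ is abelian. Hence every non-trivial normal subgroup of $P$ contains $[P,P]$.

Now take $\Lambda=[P,P]$. The groups $[\Lambda(\cc),\Lambda(\cc)]$ generate a normal subgroup of $P$, and by \eqref{eq-dc} it lies in every non-trivial normal subgroup of $\Lambda$. It remains to see that this subgroup is non-trivial.

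Every $P(\cc)$ is non-trivial by (2). It is then infinite, since $\cc$ contains infinitely many disjoint half-trees. So every $\Lambda(\cc)$ is non-trivial. By (3), a non-trivial $\gamma\in\Lambda(\cc)$ moves some half-tree $\cc'\subset\cc$ off itself. It does not commute with any non-trivial element of $\Lambda(\cc')$, so $\Lambda(\cc)$ is not abelian.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(d) in Theorem \ref{thm-main}]
By Proposition \ref{prop-gamma} and Lemma \ref{lem-simple}, each of the $2^{\aleph_0}$ admissible sets $\Phi$ gives a simple irreducible cocompact lattice $\Lambda_\Phi$, of finite index in $\Gamma_\Phi$. We show that each isomorphism type occurs for only countably many $\Phi$.

Generate $\Gamma_\Phi$ by a fixed finite generating set of $H$ and by the $t_{x,a}$, where $x$ runs over fixed representatives of $H\backslash X$. This writes $\Gamma_\Phi=\mathbb F/N_\Phi$ for a fixed free group $\mathbb F$ of finite rank. All elements of $H$ and all $t_{x,a}$ are represented by words that do not depend on $\Phi$.

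Fix $a\neq0$ and write $t_x=t_{x,a}$. Let $y\neq x$. Since $\kappa(t_xt_y)=a\delta_x+a\delta_{t_xy}$, the point $t_xy$ is the unique $y'\neq x$ such that
\[ t_xt_yH=t_{y'}t_{x'}H\quad\text{for some }x'\in X. \]
So $N_\Phi$ determines the action of each $t_{x,a}$ on $X$. As $L$ acts faithfully, it determines $b(t_{x,a})=R(a\delta_x)$, and hence $\Phi$.

Finally $\Lambda_\Phi=\mathbb F'/N_\Phi$ for a finite index subgroup $\mathbb F'$ of $\mathbb F$. There are countably many such subgroups, and each has only countably many homomorphisms to a given countable group. This completes the proof.
\end{proof}

\section{Further comments}\label{sec-comments}

\subsection{Quasi-isometries}

Genevois and Tessera \cite{GT} proved that quasi-isometries of lamplighters over finitely presented one-ended groups are at finite distance from product maps. We need their theorem with uniform constants, and we include a proof of that form.

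\begin{lem}\label{lem-GT}
Let $X$ be a Cayley graph of a finitely presented one-ended group. Every $(C,C)$-quasi-isometry $f$ of $\mathcal C_n(X)$ is within distance $D$ of a map $(c,x)\mapsto(\alpha(c),\beta(x))$, where $\alpha$ is a bijection and $D$ depends only on $C$, $n$ and $X$.
\end{lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $C,n,X$. Fix $c$ and write $f(c,x)=(u_x,\beta_c(x))$. Fix $y\in X$. The coboundary of the function $x\mapsto u_x(y)\in\Z/n$ is supported on edges with both ends in
\[ X_y=\{x: d(\beta_c(x),y)\leq2C\}. \]
Let $r$ bound the lengths of the relators of a finite presentation. Split $X_y$ into classes, joining points at distance at most $r$. Along one class, $u_x$ changes only at bounded distance from $y$. So the image of the class has bounded diameter, and hence so does the class.

No relator loop meets two classes. The restriction of the coboundary to a class $\Omega$ is therefore a cocycle, and so it is the coboundary of a function $\psi_\Omega$. Since $X$ is one-ended and vertex-transitive, we can take $\psi_\Omega$ to vanish outside a bounded neighbourhood of $\Omega$. The sum $\sum_\Omega\psi_\Omega$ is locally finite, and $u_x(y)-\sum_\Omega\psi_\Omega(x)$ does not depend on $x$. Call this value $\alpha(c)(y)$.

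Then $u_x$ and $\alpha(c)$ agree outside a bounded neighbourhood of $\beta_c(x)$. So $f(c,x)$ is at bounded distance from $(\alpha(c),\beta_c(x))$, and the $\beta_c$ are uniform quasi-isometric embeddings. The same argument applies to a quasi-inverse of $f$. Since $d((c,x),(c',x'))\to\infty$ as $x\to\infty$ whenever $c\neq c'$, it follows that $\alpha$ is a bijection.

For $a\neq0$, the difference $\alpha(c+a\delta_x)-\alpha(c)$ is non-zero. Its support is at bounded distance from both $\beta_c(x)$ and $\beta_{c+a\delta_x}(x)$. Consider the square with vertices
\[ c,\qquad c+\delta_x,\qquad c+\delta_x+a\delta_{x'},\qquad c+a\delta_{x'}. \]
If $d(x,x')$ exceeds a suitable bound, the differences of $\alpha$ along adjacent sides have disjoint supports. The differences along opposite sides are then equal.

So $\alpha(c+\delta_x)-\alpha(c)$ does not change when $c$ is replaced by its restriction $c_1$ to a bounded neighbourhood of $x$. Hence $\beta_c(x)$ is at bounded distance from $\beta_{c_1}(x)$, which is at bounded distance from $\beta_0(x)$. We take $\beta=\beta_0$.
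\end{proof}

Let $X$ be as in the lemma, and let $\Lambda$ be a finitely generated group quasi-isometric to $\mathcal C_n(X)$. It has a proper cobounded quasi-action on $\mathcal C_n(X)$, which we may take of the form $g\cdot(c,x)=(\alpha_g(c),\beta_g(x))$. Here $\beta$ is a cobounded quasi-action on $X$. Two product maps at finite distance have the same first component, so $\alpha$ is a genuine action.

\begin{proof}[Proof of Theorem \ref{thm-bourdon}]
Put $n=|A|$. Sufficiency and the last statement follow from Theorem \ref{thm-main}. Conversely, let $\Lambda$ be a finitely generated simple group quasi-isometric to $\mathcal C_n(\B)$, and take $\alpha,\beta$ as above.

The geometric realization of $\B$ is a right-angled Fuchsian building. Bourdon and Pajot \cite{BP} proved that every quasi-isometry of such a building is at finite distance from an isometry; see also \cite{Xie}. This isometry is unique, and by the Morse lemma the distance is bounded in terms of the quasi-isometry constants. So we may assume that $\beta$ is an isometric action. As $\Lambda$ is infinite and simple, this action is faithful and type-preserving.

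The stabilizer $\Lambda_o$ of a chamber acts on configurations with finite stabilizers and finitely many orbits, by properness and coboundedness. If $c,c'$ differ only at $y$, then $(c,y)$ and $(c',y)$ are adjacent. So $\alpha_g(c)$ and $\alpha_g(c')$ differ only within a uniform distance of $\beta_g(y)$. Lemma \ref{lem-primes} therefore applies to $\Lambda_o$. Every prime divisor of $n$ is the order of an automorphism fixing a chamber, so it is smaller than $\max q_k$.
\end{proof}

\subsection{Other base groups}

\begin{proof}[Proof of Corollary \ref{cor-free}]
Choose $q$ larger than all prime divisors of $|A|$. Quasi-isometric non-amenable finitely generated groups are bi-Lipschitz equivalent \cite{Why}. So each vertex group of $W'$ has a bi-Lipschitz bijection to $C_q\ast C_q$ that preserves the identity.

Applying these bijections to the syllables of reduced words gives a bijection from $W'$ to the corresponding graph product $W$ of copies of $C_q\ast C_q$. It is bi-Lipschitz, because right multiplication by a generator changes only one terminal syllable. Hence $A\wr W'$ and $A\wr W$ are bi-Lipschitz equivalent \cite{Dyu}. Finally $W$ is a graph product of copies of $C_q$ over a graph with connected complement, so Theorem \ref{thm-main} applies.
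\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nilp}]
Suppose that $\Lambda$ is simple and quasi-isometric to $A\wr N$. Then $\Lambda$ is amenable. Take $\alpha,\beta$ as above, where $X$ is a Cayley graph of $N$.

The stabilizer $\Lambda_0$ of the zero configuration quasi-acts properly on $X$. It also quasi-acts coboundedly. Indeed, for each $x$ some $g_x$ sends $(0,x)$ into a fixed finite set. The configurations $\alpha_{g_x}(0)$ take finitely many values. When they agree for $x$ and $x'$, the element $g_{x'}^{-1}g_x\in\Lambda_0$ sends $x$ uniformly close to $x'$.

So $\Lambda_0$ is finitely generated and quasi-isometric to $N$. By Gromov's theorem \cite{Gro}, it has a torsion-free nilpotent subgroup $N'$ of finite index. Using an orbit map, we regard $\beta$ as a quasi-action of $\Lambda$ on $N'$ in which $N'$ acts by left translations, up to a uniform error.

The elements $g$ for which $\beta_g$ is at finite distance from the identity form a normal subgroup of $\Lambda$. It contains the centre of $N'$, so it equals $\Lambda$. In particular all conjugacy classes of $N'$ are finite, and hence $N'\cong\Z^m$.

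For each $g$, the function $h\mapsto\beta_{gh}(0)-\beta_h(0)$ is now bounded on $\Lambda$. Averaging it with a left-invariant mean defines a homomorphism $\chi\colon\Lambda\to\mathbb R^m$. The difference $\chi(z)-z$ is bounded on $N'$, so $\chi$ is non-trivial. This contradicts simplicity.
\end{proof}

\begin{rmq}
Irreducibility of the building is essential in Lemma \ref{lem-private}, and our methods do not decide the case of direct products. In particular, we do not know whether $C_2\wr(\mathbb F_2\times\mathbb F_2)$ is quasi-isometric to a simple group, where $\mathbb F_2$ is the free group of rank two.
\end{rmq}

\begin{thebibliography}{LB20}

\bibitem[BDM]{BDM} J.~Bossaert and T.~De Medts, \emph{Restricted universal groups for right-angled buildings}, arXiv:2207.12181.

\bibitem[Bou]{Bou} M.~Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. \textbf{7} (1997), 245--268.

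\bibitem[BP]{BP} M.~Bourdon and H.~Pajot, \emph{Rigidity of quasi-isometries for some hyperbolic buildings}, Comment. Math. Helv. \textbf{75} (2000), 701--736.

\bibitem[Cor]{Cor} Y.~Cornulier, \emph{Locally compact wreath products}, J. Aust. Math. Soc. \textbf{107} (2019), 26--52.

\bibitem[DSS]{DSS} T.~De Medts, A.~C. Silva and K.~Struyve, \emph{Universal groups for right-angled buildings}, Groups Geom. Dyn. \textbf{12} (2018), 231--287.

\bibitem[Dyu]{Dyu} A.~Dyubina (Erschler), \emph{Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups}, Internat. Math. Res. Notices (2000), no.~21, 1097--1101.

\bibitem[Gen]{Gen} A.~Genevois, \emph{An illustrated introduction to the coarse topology of lamplighters}, arXiv:2509.18941.

\bibitem[GT]{GT} A.~Genevois and R.~Tessera, \emph{Asymptotic geometry of lamplighters over one-ended groups}, Invent. Math. \textbf{238} (2024), 1--67.

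\bibitem[Gre]{Gre} E.~R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem[Hig]{Hig} G.~Higman, \emph{On infinite simple permutation groups}, Publ. Math. Debrecen \textbf{3} (1954), 221--226.

\bibitem[KT]{KT} A.~Kubena and A.~Thomas, \emph{Density of commensurators for uniform lattices of right-angled buildings}, arXiv:0812.2280.

\bibitem[LB16]{LB16} A.~Le Boudec, \emph{Groups acting on trees with almost prescribed local action}, Comment. Math. Helv. \textbf{91} (2016), 253--293.

\bibitem[LB17]{LB17} A.~Le Boudec, \emph{$C^*$-simplicity and the amenable radical}, Invent. Math. \textbf{209} (2017), 159--174.

\bibitem[LB20]{LB20} A.~Le Boudec, \emph{Simple groups and irreducible lattices in wreath products}, arXiv:2001.08689.

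\bibitem[Tho]{Tho} A.~Thomas, \emph{Lattices acting on right-angled buildings}, Algebr. Geom. Topol. \textbf{6} (2006), 1215--1238.

\bibitem[Tit]{Tit} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, Essays on topology and related topics, Springer, 1970, 188--211.

\bibitem[Why]{Why} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\bibitem[Xie]{Xie} X.~Xie, \emph{Quasi-isometric rigidity of Fuchsian buildings}, Topology \textbf{45} (2006), 101--169.

\end{thebibliography}

\end{document}
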